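\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mat}{mat}
\DeclareMathOperator{\Cr}{Cr}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[The Eisenbud--Goto conjecture for edge rings]{On the Eisenbud--Goto conjecture for edge rings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph, possibly with loops, and let $\KK[G]$ be its edge ring. It is shown that the Eisenbud--Goto inequality $\reg \KK[G]\leq e(\KK[G])-\codim \KK[G]$ always holds. In other words, the Eisenbud--Goto conjecture is true for every algebra generated by monomials of degree two. Moreover, it is proved that $\reg \KK[G]\leq 3\mat(G)-1$ for every simple graph $G$ with matching number $\mat(G)\geq 1$. This answers a question of Herzog and Hibi.
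\end{abstract}

\subjclass[2020]{Primary: 13D02, 13F65, 05E40}

\keywords{Edge ring, Eisenbud--Goto conjecture, Matching number, Multiplicity, Regularity}

\maketitle


\section{Introduction} \label{sec1}

Let $R$ be a standard graded domain over a field $\KK$, with multiplicity $e(R)$ and Castelnuovo--Mumford regularity $\reg R$. For algebraically closed $\KK$, Eisenbud and Goto \cite{eg} conjectured that
\[
\reg R\leq e(R)-\codim R. \tag{$\dag$} \label{dag}
\]
This holds for Cohen--Macaulay rings \cite{eg} and for curves \cite{glp}, but McCullough and Peeva \cite{mp} showed that it fails in general. The conjecture remains open for toric rings. It is known for them in codimension two \cite{ps} and in several simplicial cases (see e.g., \cite{ggg}, \cite{n}). Weaker bounds for general toric rings were recently obtained by Caviglia and Hilmer \cite{ch}.

The toric rings generated by monomials of degree two are the {\it edge rings}
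$$\KK[G]=\KK[x_ux_v\mid uv\in E(G)]$$
of graphs $G$, where loops are allowed. By Ohsugi and Hibi \cite{oh} and Simis, Vasconcelos and Villarreal \cite{svv}, the edge ring of a connected graph is normal if and only if the graph has no {\it exceptional pair}, that is, no two vertex-disjoint odd cycles without an edge between them. Normal edge rings are Cohen--Macaulay, so they satisfy (\ref{dag}). Herzog and Hibi \cite{hh} proved that for a connected simple graph $G$ with normal edge ring, one also has
\[
\reg \KK[G]\leq \mat(G), \tag{$\ddag$} \label{ddag}
\]
where $\mat(G)$ is the matching number. They observed that (\ref{ddag}) can fail without normality. At the end of \cite{hh} they asked whether $\reg\KK[G]$ is bounded by some function of $\mat(G)$, and if so, whether this function is linear.

In Theorem \ref{main}, we prove inequality (\ref{dag}) for every edge ring, over any field. The main step is Theorem \ref{cycles}: if a connected graph $G$ on $n$ vertices has an exceptional pair, and $\ell(G)$ is the least total length of such a pair, then $\reg \KK[G]\leq n-\ell(G)/2$. This bound is sharp. For connected simple graphs with $n\geq 5$ we obtain $\reg\KK[G]\leq n-3$. This extends to all syzygies the bound $n-2$ for the degrees of the defining equations, which follows from the work of Tatakis and Thoma \cite{tt}. Moreover, we answer both parts of the question of Herzog and Hibi by showing that $\reg\KK[G]\leq 3\mat(G)-1$ (see Theorem \ref{match}).

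Our proof of Theorem \ref{cycles} resembles arguments used by Seyed Fakhari \cite{sf} for the depth of symbolic powers of edge ideals. In \cite[Theorem 4.2]{sf}, the gap between $I(G)^{(2)}$ and the better understood ideal $I(G)$ is filled in a suitable order, so that each step is controlled by induced subgraphs obtained by deleting neighborhoods. In \cite[Proposition 3.3]{sf}, the class of ideals is enlarged until an induction of this kind closes. We filter the gap between $\KK[G]$ and its normalization, and we enlarge the class by the modules $\bigcap_v x_v\KK[G]$. Our order comes from the Gallai--Edmonds decomposition, which Linusson, Shareshian and Welker \cite{lsw} used to stratify complexes of graphs. Weighted matchings were also used to study the quotients $I(G)^{(s)}/I(G)^s$ and $\overline{I(G)^s}/I(G)^s$ in recent proofs of Minh's conjecture \cite{chu}, \cite{d}.


\section{Preliminaries and known results} \label{sec2}

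This section fixes the notation and collects the facts that we quote from the literature.

Graphs are finite and have no multiple edges. They may have loops unless they are called simple, and a loop is an odd cycle of length one. Let $G$ be a graph with vertex set $V$ and edge set $E$, and put $n=|V|$. The subgraph induced on $X\subseteq V$ is $G[X]$. For $a\in\RR^V$ we write $a(X)=\sum_{v\in X}a_v$ and $|a|=a(V)$. The unit vectors of $\RR^V$ are denoted by $\epsilon_v$. Edges and sets of edges are identified with their incidence vectors in $\RR^E$. Let $\partial:\RR^E\rightarrow\RR^V$ be the linear map with $\partial(uv)=\epsilon_u+\epsilon_v$, and set
$$Q(G)=\partial\NN^E \qquad {\rm and} \qquad \cC(G)=\partial\RR_{\geq 0}^E.$$
Then $\KK[G]$ is spanned by the monomials $x^a$ with $a\in Q(G)$. If $G$ is connected and non-bipartite, then $Q(G)$ generates the lattice of integer vectors with even sum. In this case $\dim\KK[G]=n$ and $\codim \KK[G]=|E|-n$.

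We put $\deg x^a=|a|/2$, so that $\KK[G]$ is a graded quotient of the standard graded polynomial ring $S=\KK[y_f\mid f\in E]$. Let $\mm$ be the graded maximal ideal of $S$. Modules are graded by $\frac12\ZZ$, and
$$\reg M=\max\{i+j\mid H^i_{\mm}(M)_j\neq 0\}=\max\{j-i\mid {\rm Tor}_i^S(M,\KK)_j\neq 0\}.$$
Regularity is additive on tensor products over $\KK$, and it does not change if we add variables which act as zero. For a graded submodule $M'\subseteq M$, we have
\[
\begin{array}{l}
\reg M\leq\max\{\reg M',\ \reg M/M'\},\\
\reg M'\leq \max\{\reg M,\ \reg M/M'+1\}.
\end{array} \tag{1} \label{1}
\]

We abbreviate $e(\KK[G])$ to $e(G)$. It is the volume of the {\it edge polytope} ${\rm conv}\{\partial f\mid f\in E\}$, normalized with respect to the lattice generated by $Q(G)$ \cite[Theorem 4.16]{st}. As for every nondegenerate variety, $e(G)\geq\codim\KK[G]+1$. In particular, $e(G)=1$ if and only if the vectors $\partial f$ are linearly independent.

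\begin{exmp} \label{hand}
Let $G$ consist of two disjoint odd cycles of total length $\ell$, joined by a path of length $p$. It has $\ell+p$ edges and $\ell+p-1$ vertices. The unique relation among the vectors $\partial f$ has coefficients $\pm1$ on the cycles and $\pm2$ on the path. Hence $\KK[G]$ is a hypersurface ring with
$$e(G)=\ell/2+p=|E|-\ell/2 \qquad {\rm and} \qquad \reg\KK[G]=n-\ell/2.$$
\end{exmp}

Let $B$ be the span of the monomials $x^a$ with $a\in\cC(G)\cap\ZZ^V$. It is a normal semigroup ring which is finite over $\KK[G]$. As a $\KK[G]$-module it splits as $B_0\oplus B_1$, according to the parity of $|a|$.

\begin{lem} \label{normal}
Let $G$ be a connected graph with at least one edge, and let $a\in\ZZ^V$. Then $H^i_{\mm}(B)_a\cong\KK$ if $i=\dim\cC(G)$ and $-a$ is in the relative interior of $\cC(G)$, and $H^i_{\mm}(B)_a=0$ otherwise. In particular, $B_0$ is Cohen--Macaulay and $\reg B\leq n/2$.
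\end{lem}

\begin{proof}
The first assertion is the theorem of Hochster, Danilov and Stanley \cite[Section 6.3]{bh}. A lattice point in the relative interior of $\cC(G)$ has all coordinates at least one. Thus $i+|a|/2\leq n-n/2$ whenever $H^i_{\mm}(B)_a\neq 0$.
\end{proof}

We next recall some matching theory. A simple graph is {\it factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

\begin{thm}[Gallai--Edmonds, see {\cite[Theorem 3.2.1]{lp}}] \label{ge}
Let $H$ be a simple graph. Let $D$ be the set of vertices missed by some maximum matching, let $A$ be the set of vertices outside $D$ with a neighbor in $D$, and let $C$ be the set of remaining vertices. Then the components of $H[D]$ are factor-critical. Every maximum matching consists of a perfect matching of $H[C]$, a matching of all but one vertex in each component of $H[D]$, and edges which join the vertices of $A$ to distinct components of $H[D]$.
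\end{thm}

We also use the Mendelsohn--Dulmage theorem \cite[Chapter 16]{sch}: if a subset of one side of a bipartite graph and a subset of the other side can each be covered by a matching, then a single matching covers both.

Finally, let $G$ be a connected simple graph and let $T\subseteq V$ have even cardinality. A {\it $T$-join} is a set of edges whose set of vertices of odd degree is $T$. For $X\subseteq V$, let $\nabla X$ be the set of edges with exactly one end in $X$. Set
$$\cJ_T=\{w\in\RR_{\geq0}^E\mid w(\nabla X)\geq 1 \ {\rm whenever} \ |X\cap T| \ {\rm is \ odd}\}.$$

\begin{thm}[Edmonds--Johnson and Edmonds, see {\cite[Chapters 29 and 31]{sch}}] \label{poly}
With the above notation, the following hold.
\begin{itemize}
\item[(i)] $\cJ_T$ is the sum of $\RR_{\geq 0}^E$ and the convex hull of the $T$-joins.
\item[(ii)] If $a\in\NN^V$ and $T=\{v\mid a_v \ {\rm is \ odd}\}$, then $\{w\in\cJ_T\mid\partial w=a\}$ is the convex hull of $\{w\in\NN^E\mid \partial w=a\}$. In particular, $a\in Q(G)$ if and only if $a\in\partial\cJ_T$.
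\end{itemize}
\end{thm}


\section{Regularity of edge rings and odd cycles} \label{sec3}

The goal of this section is Theorem \ref{cycles}. We first filter $B$ by submodules and describe the factors. This takes three lemmas.

Let $a\in\NN^V$. An {\it $a$-matching} is a vector $w\in\NN^E$ with $\partial w\leq a$. It {\it saturates} $v$ if $(\partial w)_v=a_v$. Let $\delta(a)$ be the minimum of $|a-\partial w|$ over all $a$-matchings, and let $D(a)$ be the set of vertices left unsaturated by at least one $a$-matching attaining this minimum. We call $(\delta(a),D(a))$ the {\it type} of $a$. Note that $\delta(a)$ and $|a|$ have the same parity, and that $Q(G)$ is the set of vectors of type $(0,\emptyset)$.

Suppose that $G$ is connected and has an edge. We say that $a$ is {\it critical} if $a-\epsilon_v\in Q(G)$ for every $v\in V$, or equivalently, if $a$ has type $(1,V)$. The corresponding monomials span the $\KK[G]$-module
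$$\Cr(G)=\bigcap_{v\in V}x_v\KK[G].$$
If $a$ is critical and $uv$ is an edge, then $2a=(a-\epsilon_u)+(a-\epsilon_v)+\partial(uv)$ lies in $Q(G)$. Hence $\Cr(G)\subseteq B_1$. If $G$ is bipartite with sides $X$ and $X'$, then $\Cr(G)=0$, since for a critical vector $a(X)-a(X')$ would be both $1$ and $-1$.

Fix an integer $\delta\geq 1$ and a set $D\subseteq V$. Let $A$ be the set of vertices outside $D$ with a neighbor in $D$, and put $C=V\setminus(D\cup A)$. Let $Y$ be the set of vertices of $D$ which lie on no edge of $G[D]$, and let $D_1,\ldots,D_k$ be the vertex sets of the other components of $G[D]$. Let $\Gamma$ be the bipartite graph with sides $A$ and $Y\cup\{d_1,\ldots,d_k\}$ which has the edges of $G$ between $A$ and $Y$, and an edge $ud_i$ whenever $u\in A$ has a neighbor in $D_i$. We extend every $b\in\NN^{A\cup Y}$ to the vertices of $\Gamma$ by $b_{d_i}=1$, and call $b$ {\it admissible} if
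\begin{itemize}
\item[(A1)] $b(Y)+k=b(A)+\delta$,
\item[(A2)] some $b$-matching of $\Gamma$ saturates $A\cup Y$, and
\item[(A3)] for each $z\in Y\cup\{d_1,\ldots,d_k\}$, some $b$-matching of $\Gamma$ saturates $A$ but not $z$.
\end{itemize}
Condition (A2) gives $b(Y)\leq b(A)$. So an admissible vector can exist only if $\delta\leq k$.

\begin{lem} \label{type}
A vector $a\in\NN^V$ lies in $\cC(G)$ and has type $(\delta,D)$ if and only if $a|_{D_i}$ is critical for $G[D_i]$ for all $i$, $a|_C\in Q(G[C])$, and $b=a|_{A\cup Y}$ is admissible.
\end{lem}

\begin{proof}
Let $G^a$ be the simple graph with $a_v$ copies of each vertex $v$, in which a copy of $u$ and a different copy of $v$ are adjacent when $uv\in E$ (the case $u=v$ included). The $a$-matchings are the projections of the matchings of $G^a$.

Assume that $a\in\cC(G)$ has type $(\delta,D)$. Then $a$ is positive on $D$, and by symmetry among the copies, the three sets in Theorem \ref{ge} for $G^a$ consist of all copies of $D$, $A$ and $C$. The components of the first set are the single copies of vertices of $Y$, and for each $i$ the set of all copies of $D_i$. Theorem \ref{ge} now gives the assertions on $a|_{D_i}$ and $a|_C$, as well as (A1). It also gives (A3), since a maximum matching which misses a vertex of a component has no edge from $A$ into that component. All neighbors of $Y$ are in $A$. As $a\in\cC(G)$, the weight of any subset of $Y$ is at most the weight of its neighborhood. By Hall's theorem, some $b$-matching of $\Gamma$ saturates $Y$. Another one saturates $A$, so (A2) follows from the Mendelsohn--Dulmage theorem.

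Conversely, assume the three conditions. Each $a(D_i)$ is odd, so by (A1) every matching of $G^a$ misses at least $\delta$ copies of vertices of $D$. Let $w$ be a $b$-matching of $\Gamma$ which saturates $A$. If $w$ uses an edge $ud_i$, replace it by an edge $uv_i$ of $G$ with $v_i\in D_i$. For every other $i$, choose $v_i\in D_i$ arbitrarily. Adding edges with sums $a|_{D_i}-\epsilon_{v_i}$ and $a|_C$, we obtain an $a$-matching $w'$ with $|a-\partial w'|=\delta$. By (A3), we can arrange that any given vertex of $D$ is unsaturated. Hence $a$ has type $(\delta,D)$. If we start with $w$ as in (A2) and only replace the edges $ud_i$, then what remains of $a$ is the sum of $a|_C$ and of vectors $a|_{D_i}$ or $a|_{D_i}-\epsilon_{v_i}$. All of them lie in $\cC(G)$, and thus so does $a$.
\end{proof}

Let $E_0$ be the set of edges between $A$ and $Y$. If $b$ is admissible and $f\in E_0$, then $b+\partial f$ is admissible. So the monomials $x^b\in\KK[x_v\mid v\in A\cup Y]$ with $b$ admissible span a module $N_{\delta,D}$ over $\KK[y_f\mid f\in E_0]$.

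\begin{lem} \label{filt}
Let $G$ be a connected graph with at least one edge. Then $B_0/\KK[G]$ and $B_1/\Cr(G)$ have finite filtrations by graded submodules whose nonzero factors have the form
$$M_{\delta,D}=\Cr(G[D_1])\otimes_{\KK}\cdots\otimes_{\KK}\Cr(G[D_k])\otimes_{\KK}\KK[G[C]]\otimes_{\KK}N_{\delta,D},$$
with $1\leq\delta\leq k$ and $A\neq\emptyset$. Here $\delta$ is even for the first module and odd for the second, and the edges which meet $A$ but not $Y$ act as zero.
\end{lem}

\begin{proof}
Let $f\in E$. If $w$ is an $a$-matching, then $w+f$ is an $(a+\partial f)$-matching with the same remainder $a-\partial w$. Therefore $\delta(a+\partial f)\leq\delta(a)$, and in the case of equality $D(a)\subseteq D(a+\partial f)$.

Since $\delta\leq k\leq n$, only finitely many types occur in $B$. List them by increasing $\delta$, and for equal $\delta$ by decreasing $|D|$. For each initial segment of this list, the monomials whose types belong to it span a submodule of $B$. The resulting filtrations of $B_0$ and $B_1$ begin with $\KK[G]$ and $\Cr(G)$, respectively.

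Any other factor has as a basis the monomials of $B$ of one type $(\delta,D)\neq(1,V)$ with $\delta\geq1$. Lemma \ref{type} identifies this basis with that of $M_{\delta,D}$. Adding an edge of $G[D_i]$, of $G[C]$ or of $E_0$ preserves the conditions of that lemma. Every other edge meets $A$ but not $Y$, and adding it destroys (A1). So the module structures agree. Finally, $D$ is nonempty, and $D=V$ would force $\delta=1$ by (A1). As $G$ is connected, $A\neq\emptyset$.
\end{proof}

The next proof adapts the squarefree degeneration of unimodular toric rings, see \cite[Chapter 8]{st}.

\begin{lem} \label{sur}
If $A\neq\emptyset$, then $\reg N_{\delta,D}\leq |A|+|Y|-1+(k-\delta)/2$.
\end{lem}

\begin{proof}
Give the edges of $\Gamma$ real weights which are linearly independent over $\mathbb{Q}$. For admissible $b$, let $w(b)$ be the unique lightest $b$-matching which saturates $A\cup Y$. Let $\mathcal{W}$ be the set of all the vectors $w(b)$. Each of them uses exactly $k-\delta$ edges outside $E_0$, once each. Its support contains no cycle, because one of the two alternating changes along such a cycle would lower the weight.

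We claim that if $w=w(b)$, and $w'\in\NN^{E(\Gamma)}$ has the same support as $w$ and agrees with $w$ outside $E_0$, then $w'\in\mathcal{W}$. Let $b'$ be the restriction of $\partial w'$ to $A\cup Y$. It satisfies (A1) and (A2). Orient the edges of $\Gamma$ towards $A$. The difference of two $b$-matchings which saturate $A$ is an integral flow which is conserved on $A$. So it is a sum, without cancellation, of cycles and of paths from sources to sinks, each of which is a vector with entries $0,\pm1$. The same holds for $b'$.

To check (A3) for $b'$, we may assume that $w'$ saturates $z$, and then so does $w$. Let $w_z$ be a $b$-matching which saturates $A$ but not $z$. The decomposition of $w_z-w$ contains a path $p$ from an unsaturated $d_i$ to $z$, whose negative entries lie in the support of $w$. Then $w'+p$ is a $b'$-matching which saturates $A$ but not $z$. Hence $b'$ is admissible. If $w'\neq w(b')$, then the decomposition of $w(b')-w'$ has a term $p$ of negative weight. It is a cycle, or a path from an unsaturated $d_i$ to a saturated $d_j$, and its negative entries lie in the support of $w'$. Then $w+p$ contradicts the choice of $w$. This proves the claim.

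Give $x^b$ the weight of $w(b)$, and give $y_f$ the weight of $f$. This filters the Koszul complex of $N_{\delta,D}$, and the filtration is finite in each degree. The associated graded complex is the Koszul complex of the module $N'$ with basis $\mathcal{W}$, in which $y_f\cdot w$ is $w+f$ if $w+f\in\mathcal{W}$, and is zero otherwise. Thus $\reg N_{\delta,D}\leq\reg N'$.

Now filter $N'$ by the supports of its basis elements, larger supports first. By the claim, each factor is a polynomial ring $\KK[y_f\mid f\in F]$ with generator in degree $|F|+(k-\delta)/2$, where $F$ is the part of the support in $E_0$. Since $F$ is a forest on $A\cup Y$, we have $|F|\leq|A|+|Y|-1$. The assertion follows from (\ref{1}).
\end{proof}

By Lemma \ref{filt}, an induction on the number of vertices has to include the modules $\Cr(G)$. We therefore prove the following stronger statement. The length of a shortest odd cycle of $G$ is denoted by $g(G)$.

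\begin{prop} \label{ind}
Let $G$ be a connected graph with $n$ vertices and at least one edge.
\begin{itemize}
\item[(i)] If $G$ is not bipartite, then $\reg\Cr(G)\leq n-g(G)/2$.
\item[(ii)] If $G$ has no exceptional pair, then $\KK[G]=B_0$. Hence $\KK[G]$ is Cohen--Macaulay and $\reg\KK[G]\leq n/2$.
\item[(iii)] If $G$ has an exceptional pair, then $\reg\KK[G]\leq n-\ell(G)/2$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $n$. Let $M_{\delta,D}$ be a nonzero factor in Lemma \ref{filt}. The graphs $G[D_i]$ and $G[C]$ have fewer than $n$ vertices. As $\Cr(G[D_i])\neq0$, the graph $G[D_i]$ is not bipartite. Put $g_i=g(G[D_i])$. The induction hypothesis, applied to the components of $G[C]$, gives $\reg\KK[G[C]]\leq|C|$. Together with (i) for the graphs $G[D_i]$ and Lemma \ref{sur}, this yields
$$\reg M_{\delta,D}\leq\sum_{i=1}^k\Big(|D_i|-\frac{g_i}{2}\Big)+|C|+|A|+|Y|-1+\frac{k-\delta}{2}.$$
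Since $\delta\leq k$ and $g_i\geq1$, we conclude that
\[
\reg M_{\delta,D}+1\leq n-\frac{g_1+\cdots+g_\delta}{2}. \tag{2} \label{2}
\]

The right hand side of (\ref{2}) is at most $n-g(G)/2$. Hence (\ref{1}) and Lemmas \ref{normal} and \ref{filt} give
$$\reg\Cr(G)\leq\max\{n/2,\ n-g(G)/2\}=n-g(G)/2,$$
which is (i). If $\delta$ is even, then $k\geq\delta\geq2$, and shortest odd cycles of $G[D_1]$ and $G[D_2]$ form an exceptional pair. So in case (ii) the module $B_0/\KK[G]$ has no nonzero factor, and Lemma \ref{normal} applies. In case (iii) we have $g_1+g_2\geq\ell(G)$, and in the same way
$$\reg\KK[G]\leq\max\{n/2,\ n-\ell(G)/2\}=n-\ell(G)/2.$$
\end{proof}

Part (ii) is contained in the normality criterion of \cite{oh} and \cite{svv}. We record the new part.

\begin{thm} \label{cycles}
Let $G$ be a connected graph with $n$ vertices. If $G$ has an exceptional pair, then
$$\reg\KK[G]\leq n-\ell(G)/2.$$
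Moreover, $\reg\KK[G]\leq n-3$ for every connected simple graph with $n\geq5$ vertices.
\end{thm}

\begin{proof}
Apply Proposition \ref{ind}. For the second assertion, note that $\ell(G)\geq6$ for a simple graph and that $\lfloor n/2\rfloor\leq n-3$.
\end{proof}

Example \ref{hand} with $p\geq2$ shows that both bounds are sharp.


\section{Multiplicity of edge rings} \label{sec4}

In this section we prove inequality (\ref{dag}) for edge rings, Theorem \ref{main}. In view of Theorem \ref{cycles}, we would like to know that $e(G)\geq|E|-\ell(G)/2$. We show that this can fail only for tensor products and for one family of graphs with loops.

We call a graph without isolated vertices {\it decomposable} if $E$ has a partition into nonempty sets $E_1$ and $E_2$ with $\partial\RR^{E_1}\cap\partial\RR^{E_2}=0$. In this case $\KK[G]$ is the tensor product of two smaller edge rings. An indecomposable graph is connected.

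Let $H$ be a connected non-bipartite subgraph of $G$, so that its edges span $\RR^{V(H)}$. An {\it ear} of $H$ is a set $P\subseteq E\setminus E(H)$ such that the vectors $\partial f$, $f\in P$, are linearly independent, but form a minimal dependent set modulo $\RR^{V(H)}$. If $G$ is indecomposable and $H\neq G$, then $H$ has an ear. Indeed, some minimal dependent set of edges meets both $E(H)$ and its complement, and its part outside $E(H)$ contains an ear.

For an ear $P$ there is a relation, unique up to a scalar,
\[
\sum_{f\in P}c_f\,\partial f=z, \qquad {\rm with \ all} \ c_f\neq 0 \ {\rm and} \ 0\neq z\in\RR^{V(H)}. \tag{3} \label{3}
\]
So every vertex of $H\cup P$ outside $H$ lies on at least two edges of $P$. The graph $H\cup P$ is connected, since the edges of a component disjoint from $H$ would be dependent. Comparing dimensions, we see that it has $|P|-1$ vertices outside $H$. In particular, $P$ contains at most one loop. An ear of size one is an edge inside $V(H)$. An ear of size two is $\{uv,vv\}$ or $\{uv,u'v\}$, where $v\notin V(H)$ and $u,u'$ are distinct vertices of $H$.

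\begin{lem} \label{ear}
Let $P$ be an ear of $H$, and put $H'=H\cup P$. Assume that $e(H)\geq2$.
\begin{itemize}
\item[(a)] If $P$ is a single edge which does not join two distinct vertices with loops in $H$, then $e(H')\geq e(H)+1$.
\item[(b)] If $P=\{uv,u'v\}$ as above, then $e(H')\geq e(H)+e(\overline{H})$, where $\overline{H}$ is obtained from $H$ by identifying $u$ with $u'$ and merging parallel edges.
\item[(c)] For every other ear with $|P|\geq 2$, we have $e(H')\geq 2e(H)+|P|-3$.
\end{itemize}
\end{lem}

\begin{proof}
All volumes are normalized with respect to the lattice of $H'$.

(a) The graphs $H$ and $H'$ have the same lattice, and the new point is not in the edge polytope of $H$. So the volume, which is an integer, increases.

(b) The linear form $\theta=x_vx_u-x_vx_{u'}$ of $\KK[H']$ lies in the kernels of the two substitutions $x_v\mapsto0$ and $x_{u'}\mapsto x_u$. These kernels are distinct primes. The images are $\KK[H]$ and a polynomial ring in one variable over $\KK[\overline{H}]$. As $\overline{H}$ is connected and non-bipartite, both images have dimension $\dim\KK[H']-1$. Hence
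$$e(H')=e\big(\KK[H']/(\theta)\big)\geq e(H)+e(\overline{H}).$$

(c) For $f\in P$, let $\Pi_f$ be the edge polytope of $H'\setminus f$. The ring $\KK[H'\setminus f]$ is a polynomial ring over $\KK[H]$ and has the same dimension as $\KK[H']$. So the volume of $\Pi_f$ is $e(H)$ times the index of the lattice of $H'\setminus f$. If $P=\{uv,vv\}$, this index is two for $f=uv$, and we are done. Assume now that $|P|\geq3$.

Let $P_+$ and $P_-$ be the sets of edges with positive and with negative coefficient in (\ref{3}). We choose the sign of (\ref{3}) so that $|P_+|\geq|P_-|$. In the case of equality we choose it so that $z\notin\cC(H)$, which is possible because $\cC(H)$ contains no line.

The polytopes $\Pi_f$ with $f\in P_+$ have disjoint interiors. Indeed, a common interior point of $\Pi_f$ and $\Pi_{f'}$ would have two representations whose difference has opposite signs at $f$ and $f'$, whereas the restriction of this difference to $P$ is a multiple of $c$. Thus $e(H')\geq|P_+|e(H)$. This settles the case $|P|=3$.

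If $|P_+|=|P_-|$, then these polytopes do not cover the edge polytope of $H'$. To see this, consider the vector
$$\sum_{f\in P_+}c_f\,\partial f=z+\sum_{f\in P_-}|c_f|\,\partial f$$
of $\cC(H')$. If it were in $\cC(H'\setminus f)$ for some $f\in P_+$, the independence of $P\setminus f$ modulo $\RR^{V(H)}$ would give $z\in\cC(H)$. Consequently $e(H')\geq\frac12|P|e(H)+1$, whether or not $|P_+|=|P_-|$. For $|P|\geq4$, this is at least $2e(H)+|P|-3$.
\end{proof}

For $k\geq1$, let $W_k$ be the complete bipartite graph with sides $\{s,t\}$ and $\{v_1,\ldots,v_k\}$, together with loops at $s$ and $t$. These graphs form the exceptional family.

\begin{lem} \label{wk}
We have $e(W_k)=k+2$, $\codim\KK[W_k]=k$ and $\reg\KK[W_k]\leq2$.
\end{lem}

\begin{proof}
The graph $W_k$ has $2k+2$ edges and $k+2$ vertices. Adding the edge $st$ changes neither the polytope nor the lattice. The resulting edge ring $R'$ is the coordinate ring of a rational normal scroll, defined by the $2$-minors of a $2\times(k+2)$ matrix. So $e(R')=k+2$ and $\reg R'=1$. The quotient $R'/\KK[W_k]$ is $x_sx_t\KK[x_s^2,x_t^2]$, which has regularity one. Now apply (\ref{1}).
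\end{proof}

\begin{prop} \label{vol}
Let $G$ be an indecomposable graph with an exceptional pair, which is not one of the graphs $W_k$. Then
$$e(G)\geq|E|-\ell(G)/2.$$
\end{prop}

\begin{proof}
Put $\eta(H)=e(H)-|E(H)|$. Let $H_0$ consist of an exceptional pair of total length $\ell(G)$ and a shortest path between its two cycles. The path has length at least two. By Example \ref{hand}, $\eta(H_0)=-\ell(G)/2$ and $e(H_0)\geq3$. Construct a chain $H_0\subset H_1\subset\cdots\subset H_r=G$, where $H_{i+1}=H_i\cup P_i$ and $P_i$ is an ear of $H_i$ of minimum size. Among the ears of minimum size we choose one without a loop, if there is one.

\vspace{0.3cm}
{\bf Step 1.} Every vertex of $H_i$ lies on at least two edges of $H_i$, by construction. We show that every edge of $G$ which joins two distinct vertices with loops in $H_i$ belongs to $H_i$.

For $i=0$ there is no such edge. Assume the assertion for $i$, and suppose that $P_i$ contains a loop $vv$. If $v\in V(H_i)$, then $P_i=\{vv\}$, and by our choice $H_i$ already contains all edges of $G$ between distinct vertices of $H_i$. Let $v\notin V(H_i)$, and suppose that $uv\in E\setminus P_i$ for some $u\in V(H_i)$. Then $\{uv,vv\}$ is an ear, so $P_i=\{u'v,vv\}$ with $u'\neq u$. But then $\{uv,u'v\}$ is an ear of the same size without a loop, a contradiction. This proves the assertion for $i+1$.

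Therefore, one of the cases of Lemma \ref{ear} applies to each $P_i$. In particular, $e(H_i)\geq3$ for all $i$.

\vspace{0.3cm}
{\bf Step 2.} We show that $\eta(H_{i+1})\geq\eta(H_i)$, unless $H_i$ is one of the graphs $W_k$.

Write $H=H_i$. By Lemma \ref{ear}, the inequality can fail only in case (b) with $e(\overline{H})=1$. Then the edges of $\overline{H}$ are linearly independent. Since the edges of $H_0$ are dependent, both $u$ and $u'$ belong to $H_0$. Moreover, the image of $H_0$ in $\overline{H}$ has at most $|V(H_0)|-1=|E(H_0)|-2$ edges.

Edges are merged in only two ways. First, $qu$ is merged with $qu'$ when $q\notin\{u,u'\}$. In $H_0$ this happens for at most one $q$, as $H_0$ has no $4$-cycle. Second, the edges $uu$, $uu'$ and $u'u'$ are merged, and $H_0$ contains at most two of them. Hence $H_0$ contains such a common neighbor $q$, and two of these three edges. The cycles of $H_0$ are disjoint, so the two edges are $uu$ and $u'u'$. They form our exceptional pair, and thus $uu'\notin E$.

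It follows that $\overline{H}$ is a tree together with a loop at the identified vertex $\overline{u}$. A leaf of this tree other than $\overline{u}$ lies on two edges of $H$, so it is adjacent to both $u$ and $u'$. Therefore the tree is a star with center $\overline{u}$, and $H=W_k$ for some $k$.

\vspace{0.3cm}
{\bf Step 3.} If no $H_i$ is of the form $W_k$, then $\eta(G)\geq\eta(H_0)$ and we are done. Otherwise, let $H_i=W_k$ be the last member of this form. Then $i<r$, our exceptional pair consists of the loops at $s$ and $t$, and $\ell(G)=2$. By Step 2, it is enough to show that $\eta(H_{i+1})\geq-1$. Since $\eta(W_k)=-k$, this means that
\[
e(H_{i+1})-e(W_k)\geq|P_i|+k-1. \tag{4} \label{4}
\]
We go through the cases of Lemma \ref{ear}.

In case (a), the new edge has the form $v_jv_{j'}$, possibly with $j=j'$. It violates the inequality $a_s+a_t\geq a_{v_1}+\cdots+a_{v_k}$. This inequality defines a facet of the edge polytope of $W_k$, namely the edge polytope of $K_{2,k}$. The pyramid over this facet adds a volume of at least $e(K_{2,k})=k$.

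In case (b), we have $\{u,u'\}\neq\{s,t\}$, because $H_{i+1}\neq W_{k+1}$. So either $\overline{H}=W_{k-1}$, or $\overline{H}$ has $2k+1$ edges on $k+1$ vertices and its edge ring has codimension $k$. In both cases $e(\overline{H})\geq k+1$.

In case (c), inequality (\ref{4}) follows from $e(W_k)=k+2$.
\end{proof}

We can now prove our main result.

\begin{thm} \label{main}
For every graph $G$, possibly with loops, and every field $\KK$,
$$\reg\KK[G]\leq e(\KK[G])-\codim\KK[G].$$
\end{thm}

\begin{proof}
We may assume that $G$ has an edge and no isolated vertices, and we use induction on $|E|$. Suppose that $G$ is decomposable, so that $\KK[G]=\KK[G_1]\otimes_{\KK}\KK[G_2]$. Regularity and codimension are additive, and multiplicity is multiplicative. If one factor has multiplicity one, then it is a polynomial ring and affects neither side of the inequality. Otherwise $e(G_1)e(G_2)\geq e(G_1)+e(G_2)$. In both cases the induction hypothesis gives the assertion.

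Let $G$ be indecomposable. If it has no exceptional pair, then $\KK[G]$ is Cohen--Macaulay by Proposition \ref{ind}, and the inequality is known \cite{eg}. (Extending the field changes none of the invariants.) If $G=W_k$, it follows from Lemma \ref{wk}. In the remaining case, Theorem \ref{cycles} and Proposition \ref{vol} give
$$\reg\KK[G]\leq n-\ell(G)/2\leq e(G)-(|E|-n)=e(G)-\codim\KK[G].$$
\end{proof}


\section{Regularity of edge rings and the matching number} \label{sec5}

This section answers the question of Herzog and Hibi, in Theorem \ref{match}. Theorem \ref{cycles} is not enough for this, because a graph with a given matching number can have arbitrarily many vertices. We therefore compare $\KK[G]$ with $B$ in one multidegree at a time. The first lemma is in the spirit of the polyhedral description of the cohomology of toric line bundles \cite{abkw}, and it uses bounded faces as the hull resolution \cite{bs} does.

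\begin{lem} \label{face}
Let $G$ be a connected non-bipartite simple graph. Suppose that $H^i_{\mm}(\KK[G])_a\neq0$ for some $a\in\ZZ^V$, and put $T=\{v\mid a_v \ {\rm is \ odd}\}$. Then $\cJ_T$ has a bounded face of dimension $n-i$ which contains a point $w$ such that $\partial w-a$ is in the interior of $\cC(G)$.
\end{lem}

\begin{proof}
As $|a|$ is even, so is $|T|$. Let $\cB$ be the union of the bounded faces of $\cJ_T$. The recession cone of $\cJ_T$ is $\RR_{\geq0}^E$, so $\cB$ is the set of coordinatewise minimal points of $\cJ_T$. Lowering the coordinates one after another, each as far as possible, defines a continuous retraction $\rho:\cJ_T\rightarrow\cB$ with $\rho(w)\leq w$.

For $F\subseteq E$, set
$$\cJ_{T,F}=\{w\in\cJ_T\mid a-\partial w\in\cC(G)+\partial\RR^F\} \qquad {\rm and}\qquad \cB_F=\cB\cap\cJ_{T,F}.$$
The set $\cJ_{T,F}$ is convex, and $\rho$ retracts it onto $\cB_F$. Hence $\cB_F$ is empty or contractible. It is nonempty if and only if $a+2j\,\partial F\in\partial\cJ_T$ for all large integers $j$. By Theorem \ref{poly}(ii), this says that the localization of $\KK[G]$ at $\prod_{f\in F}y_f$ is nonzero in degree $a$.

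Let $\mathcal{O}$ be the set of $w\in\cB$ for which $\partial w-a$ is in the interior of $\cC(G)$. Cut the faces of $\cB$ along the loci where $a-\partial w$ lies on a facet hyperplane of $\cC(G)$. We obtain a rational polyhedral subdivision in which $\cB\setminus\mathcal{O}$ and all the sets $\cB_F$ are subcomplexes. Consider the double complex of cellular chains with terms
$$\bigoplus_{|F|=p}C_q(\cB_F;\KK)$$
in total degree $p-q$. Its differentials are the cellular boundary and the \v{C}ech differential. Taking cellular homology first, we get the \v{C}ech complex of $\KK[G]$ in degree $a$. So the total complex computes $H^{\bullet}_{\mm}(\KK[G])_a$.

Now take \v{C}ech cohomology first. Let $\sigma$ be a cell and let $w$ be a rational point in its relative interior. The summand belonging to $\sigma$ is the \v{C}ech complex of $B$ in a degree which is a positive multiple of $a-\partial w$. By Lemma \ref{normal}, it is exact if $w\notin\mathcal{O}$, and otherwise its only cohomology is $\KK$ in degree $n$. In the latter case the summand does not depend on $\sigma$, because its terms are indexed by the sets $F$ with $\cC(G)+\partial\RR^F=\RR^V$. It follows that
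$$H^i_{\mm}(\KK[G])_a\cong H_{n-i}(\cB,\cB\setminus\mathcal{O};\KK).$$

Filter this pair by the skeleta of the original face structure of $\cB$. A face $\Phi$ contributes the Borel--Moore homology of the intersection of $\mathcal{O}$ with the relative interior of $\Phi$. This intersection is an open convex subset of the affine hull of $\Phi$. So the contribution is concentrated in degree $\dim\Phi$, and it vanishes when the intersection is empty. Hence some face of dimension $n-i$ meets $\mathcal{O}$.
\end{proof}

By Theorem \ref{poly}(i), the extreme points of a bounded face $\Phi$ of $\cJ_T$ are $T$-joins. They are the lightest $T$-joins for some positive edge weights. We next bound the size of their union by the uncrossing technique, as in the work of Edmonds, Lov\'asz and Pulleyblank \cite{elp} on perfect matchings.

\begin{lem} \label{dim}
Let $\Phi$ be a nonempty bounded face of $\cJ_T$, and let $\Sigma$ be the union of the $T$-joins in $\Phi$. Let $\Lambda$ be the set of vertices $v$ such that no $T$-join in $\Phi$ contains all edges of $\Sigma$ at $v$. Then
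$$|\Sigma|\leq\dim\Phi+n-1+|\Lambda|/2.$$
\end{lem}

\begin{proof}
By parity, a bridge of the graph $(V,\Sigma)$ belongs to every $T$-join in $\Phi$. Delete all bridges. If $q$ components remain, then at most $q-1$ edges have been deleted. Moreover, $\Phi$ is a translate of a product of bounded faces of join polyhedra of these components, and $\Lambda$ is the union of the corresponding sets. So it suffices to treat one component. The case of a single vertex is trivial. We may thus assume that $G=(V,\Sigma)$ is connected and that all its degrees are at least two.

Call $X\subseteq V$ {\it tight} if $|X\cap T|$ is odd and $w(\nabla X)=1$ for all $w\in\Phi$. No coordinate vanishes identically on $\Phi$, so these equations define its affine hull. Hence the cuts $\nabla X$ of the tight sets span a space of dimension $|\Sigma|-\dim\Phi$. Since $\Phi$ is bounded, every edge lies in one of these cuts.

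Suppose that two tight sets $X$ and $X'$ cross, that is, they divide $V$ into four nonempty parts. Replacing $X'$ by its complement if necessary, we may assume that $X\cap X'$ and $X\cup X'$ meet $T$ in odd sets. Let $L$ be the set of edges between $X\setminus X'$ and $X'\setminus X$. Evaluating the identity
$$\nabla X+\nabla X'=\nabla(X\cap X')+\nabla(X\cup X')+2L$$
on $\Phi$, we see that $X\cap X'$ and $X\cup X'$ are tight and that $L=\emptyset$. Therefore, if a vector is written as $\sum_X t_X\nabla X$, with $X$ tight, $t_X\geq0$ and $\sum_Xt_X|X|(n-|X|)$ as small as possible, then no two of the sets used cross. So the cone generated by the tight cuts is a finite union of cones generated by cross-free families. One of these families, say $\mathcal{L}$, spans the same space as all tight cuts. We identify each set with its complement. Then $|\Sigma|-\dim\Phi\leq|\mathcal{L}|$, and every edge lies in the cut of a member of $\mathcal{L}$.

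A cross-free family is represented by a tree with $|\mathcal{L}|$ edges and a map from $V$ to its nodes, such that the edges of the tree induce the bipartitions in $\mathcal{L}$ \cite[Chapter 13]{sch}. Let $h$ be the number of nodes outside the image of $V$. The branches at such a node partition $V$ into sets which meet $T$ in odd sets. So the degree of the node is even. It is not two, as the bipartitions are distinct. Hence the tree has at least $2h+2$ leaves, and each leaf is the image of some vertex $v$.

Adjacent vertices of $G$ have different images. So all edges at such a vertex $v$ lie in the tight cut which belongs to its leaf, and a $T$-join in $\Phi$ contains at most one of them. Thus $v\in\Lambda$. We conclude that $h\leq|\Lambda|/2$, and therefore $|\mathcal{L}|\leq n+h-1\leq n-1+|\Lambda|/2$.
\end{proof}

The two lemmas combine to give a linear substitute for inequality (\ref{ddag}).

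\begin{thm} \label{match}
For every simple graph $G$ with at least one edge,
$$\reg\KK[G]\leq3\mat(G)-1.$$
\end{thm}

\begin{proof}
Regularity and matching number are additive over components, and bipartite graphs satisfy (\ref{ddag}). So we assume that $G$ is connected and non-bipartite. Suppose that $H^i_{\mm}(\KK[G])_a\neq0$. We have to bound $i+|a|/2$. Let $\Phi$ and $w\in\Phi$ be given by Lemma \ref{face}, and let $\Sigma$ and $\Lambda$ be as in Lemma \ref{dim}.

Let $v\in V$. As $\partial w-a$ is in the interior of $\cC(G)$, we have $(\partial w)_v>a_v$. So some $T$-join in $\Phi$ has degree greater than $a_v$ at $v$. By parity, this degree is at least $a_v+2$. Hence
\[
a_v\leq(\partial\Sigma)_v-2 \ \ {\rm for \ all} \ v\in V, \qquad a_v\leq(\partial\Sigma)_v-3 \ \ {\rm for \ all} \ v\in\Lambda. \tag{5} \label{5}
\]

Let $U$ be the set $A$ of Theorem \ref{ge} for the graph $G$. Then $\mat(G)$ is the sum of $|U|$ and the numbers $\lfloor|V(H)|/2\rfloor$, where $H$ runs over the components of $G[V\setminus U]$. Let $I$ be the set of isolated vertices of $G[V\setminus U]$, and put $Z=V\setminus(U\cup I)$. Then
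\[
\mat(G)\geq|U|+|Z|/3. \tag{6} \label{6}
\]

Define $\mu\in\RR^V$ to be $1$ on $I$, $\frac12$ on $Z$ and $0$ on $U$, and put $\lambda_v=\frac12-\mu_v$. Then $\lambda_u+\lambda_v\geq0$ for every edge $uv$. Since $w\leq\Sigma$, we have $\partial\Sigma-a\in\cC(G)$, and hence $\langle\lambda,a\rangle\leq\langle\lambda,\partial\Sigma\rangle$. On the other hand, (\ref{5}) gives
$$\langle\mu,a\rangle\leq\langle\mu,\partial\Sigma\rangle-2|I|-|Z|-\mu(\Lambda).$$
Adding these two inequalities, we obtain
$$|a|/2\leq|\Sigma|-2|I|-|Z|-\mu(\Lambda).$$
Now we use $i=n-\dim\Phi$, Lemma \ref{dim} and the inequality $|\Lambda|/2-\mu(\Lambda)\leq|U|/2$. They yield
\begin{align*}
i+|a|/2 & \leq 2n-1-2|I|-|Z|+|\Lambda|/2-\mu(\Lambda)\\
& \leq \tfrac52|U|+|Z|-1.
\end{align*}
By (\ref{6}), this is at most $3\mat(G)-1$.
\end{proof}

\begin{rem}
Let $r\geq3$, and let $G$ consist of two triangles joined by a path of length $2r-4$. Then $\mat(G)=r$, and $\reg\KK[G]=2r-2$ by Example \ref{hand}. So the coefficient $3$ in Theorem \ref{match} cannot be replaced by a number smaller than $2$. We do not know whether it can be replaced by $2$.
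\end{rem}


\begin{thebibliography}{99}

\bibitem{abkw} K. Altmann, J. Buczy\'nski, L. Kastner, A.-L. Winz, Immaculate line bundles on toric varieties, {\it Pure Appl. Math. Q.} {\bf 16} (2020), 1147--1217.

\bibitem{bs} D. Bayer, B. Sturmfels, Cellular resolutions of monomial modules, {\it J. Reine Angew. Math.} {\bf 502} (1998), 123--140.

\bibitem{bh} W. Bruns, J. Herzog, {\it Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{ch} G. Caviglia, K. Hilmer, Bounds for regularity of toric varieties in terms of multiplicity, arXiv:2610.03368.

\bibitem{chu} H. Chen, Y. Hu, A proof of Minh's conjecture, arXiv:2611.41902.

\bibitem{d} L. A. Dupont Garc\'ia, Discrepancy modules of powers of edge ideals: structure and local multiplicities, arXiv:2612.10727.

\bibitem{elp} J. Edmonds, L. Lov\'asz, W. R. Pulleyblank, Brick decompositions and the matching rank of graphs, {\it Combinatorica} {\bf 2} (1982), 247--274.

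\bibitem{eg} D. Eisenbud, S. Goto, Linear free resolutions and minimal multiplicity, {\it J. Algebra} {\bf 88} (1984), 89--133.

\bibitem{ggg} I. Garc\'ia-Marco, P. Gimenez, M. Gonz\'alez-S\'anchez, Castelnuovo--Mumford regularity of toric varieties with at most one singular point, arXiv:2603.18162.

\bibitem{glp} L. Gruson, R. Lazarsfeld, C. Peskine, On a theorem of Castelnuovo, and the equations defining space curves, {\it Invent. Math.} {\bf 72} (1983), 491--506.

\bibitem{hh} J. Herzog, T. Hibi, The regularity of edge rings and matching numbers, {\it Mathematics} {\bf 8} (2020); arXiv:1911.09868.

\bibitem{lsw} S. Linusson, J. Shareshian, V. Welker, Complexes of graphs with bounded matching size, {\it J. Algebraic Combin.} {\bf 27} (2008), 331--349.

\bibitem{lp} L. Lov\'asz, M. D. Plummer, {\it Matching Theory}, North-Holland, 1986.

\bibitem{mp} J. McCullough, I. Peeva, Counterexamples to the Eisenbud--Goto regularity conjecture, {\it J. Amer. Math. Soc.} {\bf 31} (2018), 473--496.

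\bibitem{n} M. J. Nitsche, Castelnuovo--Mumford regularity of seminormal simplicial affine semigroup rings, {\it J. Algebra} {\bf 368} (2012), 345--357.

\bibitem{oh} H. Ohsugi, T. Hibi, Normal polytopes arising from finite graphs, {\it J. Algebra} {\bf 207} (1998), 409--426.

\bibitem{ps} I. Peeva, B. Sturmfels, Syzygies of codimension $2$ lattice ideals, {\it Math. Z.} {\bf 229} (1998), 163--194.

\bibitem{sch} A. Schrijver, {\it Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{sf} S. A. Seyed Fakhari, On the depth of symbolic powers of edge ideals of graphs, {\it Nagoya Math. J.} {\bf 245} (2022), 28--40; arXiv:2004.05037.

\bibitem{svv} A. Simis, W. V. Vasconcelos, R. H. Villarreal, The integral closure of subrings associated to graphs, {\it J. Algebra} {\bf 199} (1998), 281--289.

\bibitem{st} B. Sturmfels, {\it Gr\"obner Bases and Convex Polytopes}, American Mathematical Society, 1996.

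\bibitem{tt} C. Tatakis, A. Thoma, On the universal Gr\"obner bases of toric ideals of graphs, {\it J. Combin. Theory Ser. A} {\bf 118} (2011), 1540--1548.

\end{thebibliography}

\end{document}
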